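\documentclass[preprint,aps,prd,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\as}{\alpha_s}
\newcommand{\bk}[1]{\langle #1\rangle}

\begin{document}

\title{Spectral Gap and Saturation of the Wilson Line Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the JIMWLK Hamiltonian has a spectral gap bounded below
independently of the transverse lattice spacing and of the volume. The
color group is $SU(N_c)$ with any $N_c\ge2$, and the emission kernel is
the gradient of the lattice Coulomb potential. On color singlets we find
$H\ge\gamma\as\N$, where $\N$ counts the holes in the black disk and
$\gamma>0$ depends only on $N_c$. This inequality bounds the relaxation of
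every multipole amplitude in terms of the initial entropy per site. It
implies that a dipole of one lattice spacing $a$, scattering on a
McLerran-Venugopalan target of scale $Q_0$, saturates at a rapidity lying
between two constant multiples of $\as^{-1}\ln(1/Q_0a)$. We also find all
stationary distributions on a finite lattice, and the limit of every
initial distribution, for the continuum kernel as well. No mean field,
Gaussian, or large-$N_c$ approximation is made.
\end{abstract}

\maketitle

\section{Introduction}

A hadron boosted to a large rapidity $\tau=\ln(1/x_F)$ is filled with soft
gluons. A fast parton crossing it has its color rotated by a Wilson line
$v$, and the distribution $W_\tau(v)$ of these lines obeys the JIMWLK
equation $\partial_\tau W_\tau=-HW_\tau$ \cite{JIMWLK,Weigert}. Saturation
means that Wilson lines become uncorrelated over shorter and shorter
distances. Its expected end point is the \emph{black disk} $W=1$, in which
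they are independent and Haar distributed.

This fixed point was found by Weigert \cite{Weigert}, who argued from the
diffusive nature of the equation that it is attractive. Lam, Mahlon and
Zhu \cite{LMZ} studied it on a transverse lattice. They reasoned that the
zero mode $W=1$ dominates because $H\ge0$, and derived from it a flat gluon
spectrum at $x_F=0$, leaving the rest of the spectrum of $H$ open. The
approach to the fixed point has since been seen numerically \cite{RW}.
Kovner and Lublinsky \cite{KL} stressed that the empty, or \emph{white},
target is also stationary. They described the excitations of the black
disk as \emph{holes}, and argued that physical states end up black.
Analytic results on the rate of saturation come from the
Balitsky-Kovchegov equation \cite{BK,Rate} or from the Gaussian
approximation \cite{IT}. More recently, Abir \cite{Abir} obtained a
positive Lyapunov exponent for the full lattice evolution with two or
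three colors.

Positivity of $H$ by itself gives neither uniqueness of the limit nor a
rate. The diffusion stops on white configurations and is arbitrarily slow
near them, and a dilute target is nearly white at short distances.
Moreover, the number of variables diverges when the cutoffs are removed,
and each emission moves all of them. We know of no earlier proof of a gap,
even on a fixed lattice.

In this paper we prove a gap which is uniform in both cutoffs. Let $P_x$
denote the Haar average over the Wilson line at site $x$, and let
\begin{equation}
\N=\sum_x(1-P_x).
\end{equation}
This sum of commuting projections counts the sites on which a function
depends, that is, its holes. We shall show that there are constants
$\gamma>0$ and $L_0$, depending only on $N_c$, such that
\begin{equation}
H\ \ge\ \gamma\,\as\,\N \label{main}
\end{equation}
on color singlets, on every periodic $L\times L$ lattice with $L\ge L_0$
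and the Coulomb kernel \eqref{coulomb}. We call this the \emph{hole
inequality}. It says more than the existence of a gap, and the extra factor
$\N$ is what allows us to treat physical targets, whose distance from the
black disk grows with their area. The results for such targets are
eqs.~\eqref{relax} and \eqref{sat}.

We work at leading logarithmic order with a fixed coupling. The constant
$\gamma$ comes from a compactness argument, so we obtain no numerical
value for it.

The lattice equation is reviewed in Sec.~II. In Sec.~III we study the color
rotations generated by gluon emission, and show that they cannot keep a
distribution concentrated on a small set. In Sec.~IV this is combined with
the Gauss law to prove \eqref{main}. Sec.~V contains the asymptotic limit of
an arbitrary distribution, the rate of approach, and the growth of the
saturation momentum. Some calculations are placed in Appendices A and B.

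\section{A Brief Review}

Let $G=SU(N_c)$. Its Lie algebra $\g$ has dimension $d=N_c^2-1$, inner
product $\xi\cdot\eta=-2\tr(\xi\eta)$, and orthonormal basis $it_a$. Each
site $x$ of a finite lattice $\Lambda$ carries a Wilson line $v_x\in G$,
with adjoint matrix $V_x=\Ad v_x$. Norms and inner products of functions
refer to the normalized product Haar measure $\mu$. The letter $C$ denotes
constants that depend only on $N_c$ and may change from line to line.

For a smooth real function $f$, define the color charges
$J^L_x,J^R_x\in\g$ by letting $\xi\cdot J^L_x$ and $\xi\cdot J^R_x$ be the
derivatives of $f$ along $v_x\to e^{t\xi}v_x$ and $v_x\to v_xe^{t\xi}$.
They satisfy
\begin{equation}
J^L_x=V_xJ^R_x. \label{LR}
\end{equation}
A \emph{singlet} is a function unchanged by $v_x\to gv_xg'$ for all
$x$-independent $g,g'\in G$. It has $\sum_xJ^L_x=\sum_xJ^R_x=0$. The
infrared finite multipole traces of Ref.~\cite{LMZ} and their products are
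singlets.

Emission of a gluon at $z$ with polarization $i=1,2$ and color $\xi$
produces the map
\begin{equation}
\Phi_{z,i,\xi}:\quad v_y\ \to\
e^{k_i(z,y)\xi}\,v_yv_z^{-1}\,e^{-k_i(z,y)\xi}\,v_z , \label{flow}
\end{equation}
where $k$ is the emission kernel. It fixes $v_z$ and multiplies the other
lines on the left and right, so it preserves $\mu$. The generator of the
flow $t\mapsto\Phi_{z,i,t\xi}$ is
\begin{equation}
X_{z,i}(\xi)f=\xi\cdot A_i(z),\qquad
A_i(z)=\sum_yk_i(z,y)\,(J^L_y-V_zJ^R_y). \label{amp}
\end{equation}
The JIMWLK Hamiltonian is a sum of squares \cite{Weigert,KL},
\begin{equation}
H=-\frac{\as}{2\pi^2}\sum_{z,i,a}X_{z,i}(it_a)^2,\qquad
\bk{f|Hf}=\frac{\as}{2\pi^2}\sum_z\E_z(f), \label{H}
\end{equation}
with $\E_z(f)=\sum_i\int|A_i(z)|^2d\mu$. Thus $e^{-\tau H}$ is the
transition operator of a diffusion on the compact manifold $G^\Lambda$
\cite{BIW}. It preserves positivity, normalization, smoothness and the
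singlet property, and smooth functions form a core for $H$. Integration
along the flow gives
\begin{equation}
\|f\circ\Phi_{z,i,\xi}-f\|\le|\xi|\,\E_z(f)^{1/2}. \label{almost}
\end{equation}

The normalization in \eqref{H} is the one that yields the Balitsky equation
\cite{BK} for the dipole $s_{xy}=\tr(v_x^\dagger v_y)/N_c$:
\begin{equation}
Hs_{xy}=\frac{\as N_c}{2\pi^2}\sum_zM_{xyz}(s_{xy}-s_{xz}s_{zy}),\qquad
M_{xyz}=|k(z,x)-k(z,y)|^2. \label{bal}
\end{equation}

The \emph{continuum kernel} is $k(z,y)=(z-y)/|z-y|^2$, the gradient of the
Coulomb potential $\ln|z-y|$. Its value at $y=z$ drops out of
\eqref{flow}. On the periodic $L\times L$ lattice, with unit vectors $e_i$,
put $\nabla_iu(x)=u(x+e_i)-u(x)$ and let $\Delta$ be the nearest neighbor
Laplacian. The corresponding \emph{Coulomb kernel} is
\begin{equation}
k_i(z,y)=\nabla_i\Gamma_L(z-y),\qquad
\Delta\Gamma_L(r)=2\pi(\delta_{r,0}-L^{-2}),\qquad\Gamma_L(0)=0.
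\label{coulomb}
\end{equation}
It has a limit as $L\to\infty$, which differs from the continuum kernel by
$O(|z-y|^{-2})$. The lattice spacing $a$ cancels between the two kernels
and the area element in $H$. A bound uniform in $L$ is therefore uniform in
the ultraviolet cutoff as well as in the volume.

We call a configuration \emph{white} if $V_x$ is independent of $x$. Every
map \eqref{flow} fixes it. Note also that \eqref{flow} conserves each
$\det v_y$. With the color group $U(N_c)$ used in Ref.~\cite{LMZ} the zero
eigenvalue is thus infinitely degenerate, which is why we use $SU(N_c)$.

\section{Color Rotations of the Wilson Lines}

In this section $S$ is any finite set of sites with a kernel $k$, and
$\mathcal T$ is the group generated by the maps \eqref{flow}. We follow
only the adjoint matrices, so a configuration is a point of $\bar G^S$,
where $\bar G=\Ad G$.

\subsection{Elementary rotations}

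We say that $z$ \emph{resolves} $x\ne z$ if the vector $k(z,x)$ is non-zero
and differs from $k(z,y)$ for every $y\ne x,z$. Two sites are
\emph{linked} if each resolves the other. The pair $(S,k)$ is
\emph{admissible} if the links connect $S$ and each site has at least two
links.

Since $r\mapsto r/|r|^2$ is one-to-one, the continuum kernel is admissible
on any set of three or more points. In Appendix A we show that the Coulomb
kernel links all nearest neighbors, for $L=\infty$ and for all
sufficiently large $L$. We take $L_0$ large enough for this to hold.

If $z$ resolves $x$, then $\mathcal T$ contains the \emph{elementary
rotations}
\begin{equation}
V_x\to gV_xV_z^{-1}g^{-1}V_z\qquad(g\in\bar G), \label{elem}
\end{equation}
which leave all other sites alone. To see this, let
$\bar G^{S\setminus z}$ act by conjugating the matrices $V_yV_z^{-1}$
independently, at fixed $V_z$. Emissions at $z$ are the one-parameter
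subgroups with generators $(k_i(z,y)\xi)_y$. They generate the connected
Lie subgroup whose algebra is spanned by these elements and their repeated
commutators. Since $[\g,\g]=\g$, that algebra contains $(p(k(z,y))\xi)_y$
for every polynomial $p$ with $p(0)=0$. We may choose $p$ to be $1$ at
$k(z,x)$ and $0$ at the other values, which gives \eqref{elem}.

\subsection{Orbits}

\emph{If $(S,k)$ is admissible, the $\mathcal T$-orbit of any non-white
configuration contains a non-empty open set.}

First we make all the $V_x$ distinct. Suppose some value is taken at more
than one site. It is not taken everywhere, so one of these sites, $x$, is
linked to a site $z$ with $V_z\ne V_x$. The conjugacy class of
$V_xV_z^{-1}$ is infinite, because $\bar G$ is connected and has trivial
center. Hence \eqref{elem} can move $V_x$ to a value different from all the
others. Finitely many such steps remove every coincidence.

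Next let $x$ be linked to $z$ and $z'$, with $V_z\ne V_{z'}$. The two
families of rotations act on $V_x$ by left and right multiplication,
through the subalgebras $\{(\xi,V_z^{-1}\xi)\}$ and
$\{(\xi,V_{z'}^{-1}\xi)\}$ of $\g\oplus\g$. The algebra they generate
contains an element $(0,\eta)$ with $\eta\ne0$. The set of $\eta$ with
$(0,\eta)$ in this algebra is an ideal, and $\g$ is simple, so the algebra
is all of $\g\oplus\g$. Thus $V_x$ can be moved anywhere. Starting from
distinct values, we can therefore make an arbitrary small change at each
site in turn, and this fills an open set.

\subsection{Spreading of almost invariant distributions}

We shall need the following \emph{spreading property}. Let $(S,k)$ be
admissible, and let $k^{(n)}\to k$ be kernels on $S$, with emission maps
$\Phi^{(n)}$. Let $\nu_n$ be probability measures on $\bar G^S$ that give
no weight to the white set, and suppose that
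\begin{equation}
\big\|(\Phi^{(n)}_{z,i,\xi})_*\nu_n-\nu_n\big\|_{\rm TV}\to0
\quad\text{for every fixed }z,i,\xi , \label{tv}
\end{equation}
where TV denotes total variation. \emph{Then the support of any weak limit
$\nu$ of the $\nu_n$ contains a non-empty open set.}

The maps $\Phi^{(n)}$ converge uniformly, so $\nu$ and its support are
$\mathcal T$-invariant. If the support contains a non-white point, the
claim follows from Sec.~III\,B. It remains to exclude that $\nu$ is carried
by the white set. We do so by examining the direction from which that set
is approached, an idea familiar from the theory of stochastic flows
\cite{BS}.

Fix a site $o$. Near the white set put $\alpha_y=\log(V_yV_o^{-1})$, and
regard $\alpha$ as a vector in $\V=\g^S/\{\text{constants}\}$. The maps
\eqref{flow} act smoothly on the variables $V_yV_o^{-1}$ alone. They send
$\alpha$ to $\rho^{(n)}\alpha+O(|\alpha|^2)$, uniformly in $n$, where
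$\rho^{(n)}$ tends to the invertible linear map
\begin{equation}
(\rho\alpha)_y=\alpha_z+e^{k_i(z,y)\ad\xi}(\alpha_y-\alpha_z). \label{lin}
\end{equation}
Suppose $\nu$ is carried by the white set. Under $\nu_n$, the vector
$\alpha$ is then non-zero and tends to zero in probability. Along a
subsequence, the distribution of its direction converges on the compact
projective space $\mathbb P(\V)$. By \eqref{tv}, the limit is invariant
under every $\rho$, and hence under the group $\mathcal R$ they generate.

Furstenberg's lemma \cite{Furst} states that a subgroup of $SL(\V)$
preserves no probability measure on $\mathbb P(\V)$ if it is unbounded and
leaves no finite union of proper non-zero subspaces invariant. Our group
$\mathcal R$ is generated by compact connected groups, so it lies in
$SL(\V)$ and is path connected. It cannot permute finitely many subspaces
without fixing each. We therefore reach a contradiction once $\mathcal R$
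is shown to be irreducible and unbounded. The linear system \eqref{lin} is
the tangent dynamics of Ref.~\cite{Abir}, where these two properties were
obtained for $N_c=2,3$. The following argument covers every $N_c$.

For linked $x,z$, the group $\mathcal R$ contains the linearization of
\eqref{elem}, which is $\alpha_x\to\alpha_z+g(\alpha_x-\alpha_z)$.
Subtracting its Haar average over $g$ from the identity gives the
projection
\begin{equation}
(\Pi_{xz}\alpha)_y=\delta_{xy}(\alpha_x-\alpha_z).
\end{equation}
A non-zero vector has $\alpha_x\ne\alpha_z$ on some link, so a non-zero
invariant subspace contains a non-zero vector supported at one site $x$. By
rotation it contains all vectors supported at $x$. Applying $\Pi_{yx}$
transfers them to any site $y$ linked to $x$, so the subspace is all of
$\V$. This proves irreducibility.

If $\mathcal R$ were bounded it would preserve an inner product, and every
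$\Pi_{xz}$ would be an orthogonal projection. But when $x$ is linked to
both $z$ and $z'$, the projections $\Pi_{xz}$ and $\Pi_{xz'}$ are different
and have the same range. They cannot both be orthogonal. This completes the
proof of the spreading property.

\section{Gauss Law and the Spectral Gap}

We now take the Coulomb kernel, with $L\ge8$. Let $B$ consist of the 48
sites other than the origin in the $7\times7$ square centered at the
origin. Write $V_B$ for the adjoint matrices on $B$, and
$|A|_B^2=\sum_{z\in B}\sum_i|A_i(z)|^2$.

\subsection{Local reconstruction of the color charge}

Each amplitude $A_i(z)$ receives contributions from the whole lattice.
Nevertheless the amplitudes in $B$ determine the charge at the origin.
\emph{There is an open dense set $\mathcal U\subset\bar G^B$ such that,
for each compact $\mathcal K\subset\mathcal U$, every smooth singlet
satisfies}
\begin{equation}
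|J^R_0|^2\le C_{\mathcal K}\,|A|_B^2
\qquad\text{whenever }V_B\in\mathcal K. \label{recon}
\end{equation}
Neither $\mathcal U$ nor $C_{\mathcal K}$ depends on $L$ or on the singlet.
It will be essential that no condition is placed on $v_0$.

To prove this, introduce the potentials
$\phi(z)=\sum_y\Gamma_L(z-y)J^L_y$ and $\psi(z)=\sum_y\Gamma_L(z-y)J^R_y$.
The total charges vanish, so the Gauss law reads $\Delta\phi=2\pi J^L$ and
$\Delta\psi=2\pi J^R$. Equations \eqref{amp} and \eqref{LR} become the
local relations
\begin{equation}
\nabla_i\phi(z)-V_z\nabla_i\psi(z)=A_i(z),\qquad
\Delta\phi(z)=V_z\Delta\psi(z). \label{local}
\end{equation}
In this subsection $\simeq$ means that the two sides differ by at most
$|A|_B$ times a constant depending only on $\mathcal K$.

Consider a plaquette in $B$ with upper right corner $w$ and lower left
corner $w'=w-e_1-e_2$. Put $b_i=\psi(w)-\psi(w-e_i)$ and
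$c_i=\phi(w)-\phi(w-e_i)$. The first relation in \eqref{local} gives
$c_i\simeq V_{w-e_i}b_i$. We also have the identities
\begin{equation}
b_1+b_2=\nabla_1\psi(w)+\nabla_2\psi(w)-\Delta\psi(w),\qquad
b_1-b_2=\nabla_1\psi(w')-\nabla_2\psi(w'),
\end{equation}
and the same ones for $c_i$ and $\phi$. They give
$c_1+c_2\simeq V_w(b_1+b_2)$ and $c_1-c_2\simeq V_{w'}(b_1-b_2)$.
Eliminating $c_i$, we get
\begin{equation}
\begin{pmatrix}
V_{w-e_1}-V_w & V_{w-e_2}-V_w\\
V_{w-e_1}-V_{w'} & V_{w'}-V_{w-e_2}
\end{pmatrix}
\begin{pmatrix}b_1\\ b_2\end{pmatrix}\simeq0. \label{plaq}
\end{equation}
It is shown in Appendix A that the determinant of this $2d\times2d$ matrix
is not identically zero.

Let $\mathcal U$ be the set on which this determinant is non-zero for every
plaquette in $B$, and on which the map
\begin{equation}
\eta\ \mapsto\ \big((V_{e_1}-V_{-e_1})\eta,\ (V_{e_2}-V_{-e_1})\eta\big)
\label{inj}
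\end{equation}
is injective on $\g$. The last condition holds when $V_{-e_1}=1$ and
$V_{e_1},V_{e_2}$ are conjugation by the clock and shift matrices, since
only multiples of the identity commute with both. Each condition is thus
the non-vanishing of a non-trivial real analytic function on a connected
manifold. Hence $\mathcal U$ is open and dense.

For $V_B\in\mathcal K$, eq.~\eqref{plaq} gives $b_i\simeq0$ and
$c_i\simeq0$. The differences of $\psi$ and $\phi$ are therefore $\simeq0$
on every bond $(w-e_i,w)$ of the central $5\times5$ square, except possibly
when $w\in\{0,e_1,e_2,e_1+e_2\}$, for which the plaquette contains the
origin. The bonds so controlled include the outer ring of that square, and
join each of the eight inner non-central sites to the ring. Consequently
there are $\psi_*,\phi_*\in\g$ with $\psi(y)\simeq\psi_*$ and
$\phi(y)\simeq\phi_*$ on all 24 non-central sites.

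Put $\eta=\psi(0)-\psi_*$ and $\eta'=\phi(0)-\phi_*$. At a nearest neighbor
$y$ of the origin, $\Delta\psi(y)\simeq\eta$ and $\Delta\phi(y)\simeq\eta'$,
so $\eta'\simeq V_y\eta$ by \eqref{local}. Subtracting these relations and
using the injectivity of \eqref{inj}, we find $\eta\simeq0$. Finally
$2\pi J^R_0=\Delta\psi(0)\simeq-4\eta\simeq0$, which is \eqref{recon}.

\subsection{The hole inequality}

The constant in \eqref{recon} blows up near the white set. We now remove
the restriction to $\mathcal K$, by showing that there are $C_*$ and $L_0$
such that
\begin{equation}
\|(1-P_0)f\|^2\le C_*\sum_{z\in B}\E_z(f) \label{one}
\end{equation}
for all $L\ge L_0$ and all smooth real singlets $f$.

An emission at $z\ne0$ multiplies $v_0$ on the left and right by matrices
independent of $v_0$, and its action on the other lines does not involve
$v_0$. It therefore commutes with the projection $P_0$, so that
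\begin{equation}
\E_z\big((1-P_0)f\big)\le\E_z(f)\qquad(z\ne0). \label{comm}
\end{equation}
Also, $(1-P_0)f$ is a singlet when $f$ is.

Suppose no $C_*$ and $L_0$ exist. Using \eqref{comm}, we then obtain sizes
$L_n\to\infty$ and smooth real singlets $h_n$ with
\begin{equation}
P_0h_n=0,\qquad\|h_n\|=1,\qquad
\epsilon_n\equiv\sum_{z\in B}\E_z(h_n)\to0 .
\end{equation}
Let $\nu_n$ be the distribution of $V_B$ under the probability measure
$h_n^2\,d\mu$. These measures live on the fixed compact space $\bar G^B$,
so a subsequence converges weakly to some $\nu$.

The smallest non-zero Casimir number of $SU(N_c)$ is $C_F=d/2N_c$. Since
$h_n$ has zero average over $v_0$, its charge satisfies
$P_0|J^R_0|^2\ge C_FP_0h_n^2$ for every value of the other Wilson lines.
The condition $V_B\in\mathcal K$ does not involve $v_0$, so
\eqref{recon} gives
\begin{equation}
\nu_n(\mathcal K)\le\frac1{C_F}\int_{V_B\in\mathcal K}|J^R_0|^2d\mu
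\le\frac{C_{\mathcal K}}{C_F}\,\epsilon_n\to0 .
\end{equation}
Every point of $\mathcal U$ is interior to some such $\mathcal K$. Thus the
support of $\nu$ misses the dense set $\mathcal U$.

On the other hand, emissions at sites of $B$ transform $V_B$ without
reference to any other Wilson line. By \eqref{almost},
\begin{equation}
\int\big|h_n^2\circ\Phi^{(n)}_{z,i,\xi}-h_n^2\big|\,d\mu
\le2|\xi|\,\epsilon_n^{1/2}\qquad(z\in B), \label{tv2}
\end{equation}
so the $\nu_n$ satisfy \eqref{tv}. They have densities, and so give no
weight to the white set. The kernels restricted to $B$ converge to the
$L=\infty$ kernel, which links nearest neighbors and is therefore
admissible on $B$. By the spreading property the support of $\nu$ contains
a non-empty open set, and hence meets $\mathcal U$. This contradiction
proves \eqref{one}.

Summing \eqref{one} over all translations counts each $\E_z$ exactly 48
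times. This gives the hole inequality \eqref{main}, with
$\gamma=1/(96\pi^2C_*)$. It extends to complex functions because both
operators are real.

The eigenvalues of $\N$ are integers, and only constants have $\N=0$. The
singlet spectrum of $H$ therefore consists of a simple zero eigenvalue,
separated from the rest by a gap $\omega_L\ge\gamma\as$. For an upper
bound, use $s_{xy}$ as a trial function. For $z\ne x,y$ we have
$P_z(s_{xz}s_{zy})=s_{xy}/N_c^2$, and summation by parts gives
\begin{equation}
\sum_zM_{xyz}=4\pi\Gamma_L(x-y). \label{sumM}
\end{equation}
For nearest neighbors this is less than $2\pi^2$. From \eqref{bal} we
conclude that
\begin{equation}
\gamma\as\le\omega_L\le2C_F\as\qquad(L\ge L_0). \label{gap}
\end{equation}
The gap neither closes nor diverges when the cutoffs are removed.

\section{Large-Rapidity Solution of the JIMWLK Equation}

\subsection{Asymptotic limit}

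In this subsection $(\Lambda,k)$ is any fixed admissible pair, and
functions need not be singlets. This includes the continuum kernel on the
lattice points inside a nucleus, the geometry of Ref.~\cite{LMZ}.

\emph{The zero eigenvalue of $H$ is simple and isolated. Moreover, let
$\nu_0$ be any probability measure on $G^\Lambda$, and let $\nu_{\rm w}$ be
its restriction to the white set, of total weight $p$. Then the evolved
measure converges in total variation:}
\begin{equation}
\nu_\tau\ \to\ \nu_{\rm w}+(1-p)\,\mu\qquad(\tau\to\infty). \label{limit}
\end{equation}
The stationary distributions are thus exactly the mixtures of white ones
with the black disk. This proves, for the lattice equation, the absence of
grey end points argued for in Ref.~\cite{KL}.

We use two standard theorems. For real analytic vector fields, the fields
and their repeated commutators span the tangent space of each orbit
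\cite{Nagano}. By Sec.~III\,B, the $X_{z,i}(\xi)$ and their commutators
therefore span all directions at each non-white point. This holds on
$G^\Lambda$ too, since it is a finite cover of $\bar G^\Lambda$.
H\"ormander's theorem \cite{Hor} then has two consequences. For functions
supported in a fixed compact set of such points, $\|f\|^2+\bk{f|Hf}$ bounds
the square of a Sobolev norm of positive order, up to a constant. And the
diffusion started at such a point has a density for every $\tau>0$.

Suppose there are smooth real $f_n$ with mean zero, $\|f_n\|=1$, and
$\bk{f_n|Hf_n}\to0$. Any weak limit is annihilated by all the $X$'s and
their commutators. It is constant off the white set, whose complement is
connected because its codimension exceeds one. Having mean zero, the limit
vanishes. The Sobolev bound and Rellich's compactness theorem now give
$f_n\to0$ in $L^2$ on each compact set of non-white points. The measures
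$f_n^2d\mu$ thus concentrate on the white set. They satisfy \eqref{tv}, as
in \eqref{tv2}, in contradiction with the spreading property. This proves
the first claim.

It follows that every square integrable probability density tends to $1$.
Such densities are dense among all probability densities and $e^{-\tau H}$
contracts the $L^1$ norm, so every probability density tends to $1$ in
$L^1$. The measure $\nu_{\rm w}$ does not evolve, while the remainder
acquires a density at once. This proves \eqref{limit}.

\subsection{Approach to the asymptotic limit}

We return to the Coulomb kernel with $L\ge L_0$. For singlet distributions
the gap gives
\begin{equation}
\|W_\tau-1\|\le e^{-\gamma\as\tau}\,\|W_0-1\|.
\end{equation}
For an extended target, however, $\|W_0\|$ is exponentially large in $L^2$.
The appropriate measure of its distance from the black disk is the relative
entropy per site,
\begin{equation}
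\sigma=L^{-2}\int W_0\ln W_0\,d\mu .
\end{equation}

\emph{Let $W_0$ be translation invariant. Let $O$ be a singlet depending on
$\ell$ sites, with Haar average $\bk O_\infty$, and suppose
$|O-\bk O_\infty|\le K$. Then}
\begin{equation}
\int_0^\infty d\tau\,\big|\bk O_\tau-\bk O_\infty\big|^2
\ \le\ \frac{K^2\ell\,\sigma}{\gamma\as}. \label{relax}
\end{equation}
The right-hand side depends neither on $L$ nor on the positions of the
sites. Every normalized multipole trace is covered, with $K\le2$.

The proof follows the entropy production method for interacting particle
systems \cite{Entropy}, with \eqref{main} as the new input. Averaging $W_0$
over global left and right rotations does not change $\bk O_\tau$ and does
not increase $\sigma$, so we may take $W_0$ to be a singlet. We may also
take it smooth and positive. Indeed, convolution with the heat kernel on
$G^\Lambda$ preserves the symmetries and does not increase $\sigma$, and it
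can be removed at the end by Fatou's lemma.

Put $f=\sqrt{W_\tau}$. From \eqref{H}, \eqref{main} and translation
invariance,
\begin{equation}
-\frac{d}{d\tau}\int W_\tau\ln W_\tau\,d\mu=4\bk{f|Hf}
\ge4\gamma\as L^2\|(1-P_0)f\|^2 .
\end{equation}
Relative entropy is non-negative, so the area cancels and
\begin{equation}
\int_0^\infty d\tau\,\|(1-P_0)f\|^2\le\frac{\sigma}{4\gamma\as}.
\label{prod}
\end{equation}
Let $\bar f$ be the average of $f$ over the $\ell$ sites of $O$. Since the
$P_x$ are commuting projections, $\|f-\bar f\|^2\le\ell\|(1-P_0)f\|^2$.
Since $\bar f$ is independent of those sites,
$\int(O-\bk O_\infty)\bar f^{\,2}d\mu=0$. Hence
\begin{equation}
\big|\bk O_\tau-\bk O_\infty\big|
=\Big|\int(O-\bk O_\infty)(f^2-\bar f^{\,2})\,d\mu\Big|
\le2K\|f-\bar f\| .
\end{equation}
Squaring and using \eqref{prod} gives \eqref{relax}.

It follows that the black disk is reached even if $L\to\infty$ is taken
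first, provided $\sigma$ stays bounded. Let $O$ be a fixed smooth singlet.
A $y$-independent shift of $k_i(z,y)$ in \eqref{flow} is a global rotation,
so only differences of the kernel enter $HO$. Then \eqref{sumM} bounds
$|HO|$ uniformly in $L$, and the functions $\bk O_\tau$ have a common
Lipschitz constant. Every sequence $L\to\infty$ thus has a subsequence on
which they converge. The limit is Lipschitz and obeys \eqref{relax}, so it
tends to $\bk O_\infty$ as $\tau\to\infty$.

This applies in particular to the gluon spectrum. Up to normalization, a
lattice color field is
$F^a_i(x)=\operatorname{Im}\tr(t_av_x^\dagger v_{x+e_i})$, and the spectrum
is the Fourier transform of $\sum_{i,a}\bk{F_i^a(0)F_i^a(r)}$. The Haar
average vanishes for $r\ne0$, because some Wilson line then occurs only
once. Each non-constant Fourier coefficient of the spectrum therefore
relaxes to zero according to \eqref{relax}. This controls the approach to
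the flat spectrum of Ref.~\cite{LMZ}.

\subsection{Growth of the saturation momentum}

In the McLerran-Venugopalan model \cite{MV}, $v_x$ is the ordered
exponential of a Gaussian potential uncorrelated in $x^-$. If $R_x^a$
denotes the derivative along $v_x\to v_xe^{i\theta t_a}$, its distribution
is
\begin{equation}
W_0=\exp\Big[\tfrac12\sum_{x,y,a}D(x-y)R_x^aR_y^a\Big]\delta_{\bf 1},
\qquad D=q^2(m^2-\Delta)^{-2}. \label{mv}
\end{equation}
Here $\delta_{\bf 1}$ is concentrated at $v_x\equiv1$. The parameter
$q=Q_0a$ is the color charge scale of the target in lattice units, and $m$
is an infrared regulator. We allow any $q^2\le m\le1$. Let
$s_\tau=\bk{s_{xy}}_\tau$ for nearest neighbors $x,y$.

\emph{There are positive constants $q_0,c_-,c_+$, depending only on $N_c$,
such that for all $q\le q_0$ and $L\ge L_0$ the first rapidity $\tau_s$ at
which $|s_\tau|=\frac12$ satisfies}
\begin{equation}
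\frac{c_-}{\as}\ln\frac1{Q_0a}\ \le\ \tau_s\ \le\
\frac{c_+}{\as}\ln\frac1{Q_0a}. \label{sat}
\end{equation}
\emph{The total length of the set of rapidities with $|s_\tau|>\frac12$
obeys the same bounds.}

For the upper bound, note that $-\Delta\le8$, so $D\ge\kappa\equiv q^2/81$
as a matrix. The Casimir operator $\sum_a(R^a_x)^2$ commutes with every
$R^b_y$. Splitting $D=\kappa+(D-\kappa)$ therefore writes $W_0$ as the
convolution of a probability measure with $\prod_xp_\kappa(v_x)$, where
$p_\kappa$ is the heat kernel on $G$. On a compact manifold of dimension
$d$ we have $p_\kappa\le C\kappa^{-d/2}$ for $\kappa\le1$. Hence
$W_0\le(C\kappa^{-d/2})^{L^2}$ and $\sigma\le d\ln(C/q)$. Equation
\eqref{relax}, with $K=1$ and $\ell=2$, gives
\begin{equation}
\int_0^\infty|s_\tau|^2\,d\tau\le\frac{2d}{\gamma\as}\ln\frac Cq .
\end{equation}
The set on which $|s_\tau|>\frac12$ has length at most four times this.

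For the lower bound we show in Appendix B that
\begin{equation}
1-\operatorname{Re}s_\tau\le C\sqrt q\;e^{C\as\tau}. \label{bfkl}
\end{equation}
For small $q$ and a suitable $c_-$, this keeps $|s_\tau|$ above $\frac12$
while $\as\tau\le c_-\ln(1/q)$. Both statements follow. The lower bound
also shows that the linear dependence on $\sigma$ in \eqref{relax} cannot
be improved.

At $\tau_s$ the saturation momentum $Q_s$ has reached $1/a$. Thus
\eqref{sat} reads $Q_s/Q_0=e^{\lambda\tau_s}$, with
$\as/c_+\le\lambda\le\as/c_-$ however large this ratio is. This is the
power growth in $1/x_F$ known from the Balitsky-Kovchegov equation
\cite{Rate}, obtained here from the full evolution at finite $N_c$.

\section{Conclusion}

We have shown that each hole in the black disk costs at least $\gamma\as$,
uniformly in the size of the lattice. The proof rests on two facts. The
Gauss law recovers the color charge at a site from nearby emission
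amplitudes, when the surrounding Wilson lines are generic. The non-abelian
rotations prevent those lines from staying non-generic. From the resulting
inequality we obtained a uniform gap, a volume-independent bound on the
relaxation of all multipole amplitudes, and matching bounds on the
saturation rapidity. On a fixed lattice we also found the limit of every
initial distribution.

The uniform bounds use the exact Gauss law of the kernel \eqref{coulomb}.
For other admissible kernels we have proved a gap only at fixed lattice
size. We have not constructed a continuum limit of the evolution, and
\eqref{sat} concerns dipoles at the cutoff scale. The values of $\gamma$
and $\lambda$, and their dependence on $N_c$, remain to be determined.

\appendix

\section{Mathematical details}

\emph{The plaquette determinant.} In \eqref{plaq} put
$V_{w-e_1}=e^{\epsilon\ad\xi_1}$, $V_{w-e_2}=e^{\epsilon\ad\xi_2}$ and
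$V_w=V_{w'}^{-1}=e^{\epsilon\ad\xi_3}$. Half the sum and half the
difference of the two rows form the matrix
\begin{equation}
\epsilon\begin{pmatrix}\ad\xi_1&-\ad\xi_3\\-\ad\xi_3&\ad\xi_2\end{pmatrix}
+O(\epsilon^2).
\end{equation}
It suffices to show that the determinant of the leading term is a non-zero
polynomial in the $\xi_j$. For that purpose the $\xi_j$ may be complex.

Let $I_\pm,I_3$ be the angular momentum matrices of spin $(N_c-1)/2$, and
choose $\xi_1=I_+$, $\xi_2=-I_-$, $\xi_3=I_3$. Under their adjoint action
the traceless matrices decompose into spins $j=1,\dots,N_c-1$. After
exchanging the rows and changing the sign of one, the leading matrix on
spin $j$ is
\begin{equation}
\begin{pmatrix}I_3^{(j)}&I_-^{(j)}\\ I_+^{(j)}&-I_3^{(j)}\end{pmatrix}
=\vec\sigma\cdot\vec I^{\,(j)} .
\end{equation}
This is the spin-orbit operator, with eigenvalues $j$ and $-j-1$. Since
$j=0$ does not occur, the determinant is non-zero.

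\emph{Links of the Coulomb kernel.} With
$\hat p^2=4-2\cos p_1-2\cos p_2$ and $p$ running over the lattice momenta,
\begin{equation}
\Gamma_L(r)=\frac{2\pi}{L^2}\sum_{p\ne0}\frac{1-\cos p\cdot r}{\hat p^2}.
\label{fourier}
\end{equation}
The summand is bounded and continuous away from $p=0$, so this Riemann sum
converges. The limit $\Gamma_\infty$ is $\pi/2$ times the potential kernel
of the simple random walk. It equals $\pi/2$, $2$ and $2\pi-4$ at $(1,0)$,
$(1,1)$ and $(2,0)$, and it is $\ln|r|+{\rm const}+O(|r|^{-2})$ at large
$r$ \cite{Walk}.

Let $u=\nabla_1\Gamma_L$. It is harmonic except at $0$ and $-e_1$, and
$u(-e_1-r)=-u(r)$. For $L=\infty$,
\begin{equation}
u(-e_1)=-\tfrac\pi2,\qquad u(e_1)=\tfrac{3\pi}2-4\approx0.71,\qquad
u(\pm e_2)=2-\tfrac\pi2\approx0.43 .
\end{equation}
Thus $0<u(\pm e_2)<u(e_1)<|u(-e_1)|$, and this remains true for large $L$.
The six neighbors of the pair $\{0,-e_1\}$ carry the values $u(e_1)$,
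$u(e_2)$, $u(-e_2)$ and their negatives. The rest of the lattice is
connected and adjacent to all six, and $u\to0$ at infinity when
$L=\infty$. The strong maximum principle gives $|u|<u(e_1)$ there. Each of
the non-zero values $u(\pm e_1)$ is therefore taken at only one point. The
same holds in the other direction, so nearest neighbors are linked.

\emph{Decay of the Coulomb kernel.} Uniformly in $L$, with $|r|$ the
periodic distance,
\begin{equation}
|\nabla_i\Gamma_L(r)|\le\frac C{1+|r|},\qquad
|\nabla_j\nabla_i\Gamma_L(r)|\le\frac C{(1+|r|)^2}. \label{decay}
\end{equation}
Indeed, after $\beta=1$ or $2$ differences, the Fourier coefficient in
\eqref{fourier} is a smooth periodic function away from $p=0$, whose $n$th
derivatives are $O(|p|^{\beta-2-n})$. Split it smoothly into dyadic shells
$|p|\sim\zeta$. Only shells with $L^{-1}\lesssim\zeta\lesssim1$ contribute.
Three integrations by parts and Poisson summation bound each contribution
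by $C\zeta^\beta(1+\zeta|r|)^{-3}$. Summing over the shells gives
\eqref{decay}.

\section{Growth of the dipole amplitude}

We derive \eqref{bfkl}. Let
$T_\tau(x-y)=1-\operatorname{Re}\bk{s_{xy}}_\tau\ge0$. We have the identity
\begin{equation}
s_{xy}-s_{xz}s_{zy}=\frac1{N_c}
\tr\big[(v_x^\dagger v_z-s_{xz})(v_z^\dagger v_y-s_{zy})\big].
\end{equation}
By the Schwarz inequality its modulus is at most
$[(1-|s_{xz}|^2)(1-|s_{zy}|^2)]^{1/2}$. We use
$1-|s|^2\le2(1-\operatorname{Re}s)$, and apply the Schwarz inequality once
more to the average. Equation \eqref{bal} then gives the closed inequality
\begin{equation}
\partial_\tau T_\tau(x-y)\le\frac{\as N_c}{\pi^2}\sum_{z\ne x,y}M_{xyz}
\sqrt{T_\tau(x-z)\,T_\tau(z-y)}. \label{closed}
\end{equation}

Put $R=|x-y|$. By \eqref{decay},
$M_{xyz}\le C(|z-x|^{-2}+|z-y|^{-2})$ for $|z-x|\le4R$, and
$M_{xyz}\le CR^2|z-x|^{-4}$ otherwise. Hence
\begin{equation}
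\sum_{z\ne x,y}M_{xyz}\sqrt{|x-z|\,|z-y|}
\le C\sqrt R\sum_{0<|r|\le5R}|r|^{-3/2}+CR^2\sum_{|r|>4R}|r|^{-3}\le CR .
\end{equation}
Let $Z(\tau)=\max_{r\ne0}T_\tau(r)/|r|$. Integrating \eqref{closed} gives
$Z(\tau)\le Z(0)+C\as\int_0^\tau Z\,d\tau'$, and therefore
$Z(\tau)\le Z(0)e^{C\as\tau}$.

It remains to bound $Z(0)$. The dipole is an eigenfunction of the operator
in the exponent of \eqref{mv}, which gives
$\bk{s_{xy}}_0=\exp\{-C_F[D(0)-D(x-y)]\}$. Moreover,
\begin{equation}
D(0)-D(r)=\frac{q^2}{L^2}\sum_{p\ne0}
\frac{1-\cos p\cdot r}{(m^2+\hat p^2)^2}
\le\frac{Cq^2|r|^2}{L^2}\sum_{p\ne0}\frac1{m^2+\hat p^2}
\le Cq^2|r|^2\ln\frac2m .
\end{equation}
Since $0\le T_0\le1$ and $m\ge q^2$, we get
$T_0(r)\le\sqrt{T_0(r)}\le Cq|r|\sqrt{\ln(2/q^2)}$. Thus
$Z(0)\le C\sqrt q$, and \eqref{bfkl} follows.

\end{document}
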